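\documentclass[11pt]{amsart}

\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\title[Stability in the Inverse Fault Friction Problem]{A Short Proof of Stability in the Inverse Fault Friction Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
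\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\begin{abstract}
De Hoop, Lassas, Lu and Oksanen proved that the friction coefficient on a slipping Tresca fault is determined, with log-log stability, by the elastic wave observed in an interior open set. We give a short proof based on the classical Carleman estimate for scalar elliptic operators. The proof also improves the stability to a single logarithm.
\end{abstract}

\maketitle

\section{Introduction}

Friction governs how a fault slips in an earthquake, but it acts at depth and has to be inferred from waves recorded elsewhere. For the Tresca model, whose direct problem was solved by Itou and Kashiwabara \cite{IK}, this inverse problem was studied by de Hoop, Lassas, Lu and Oksanen \cite{DLLO2}. They showed that one elastic wave, observed in an open set for long enough, determines the friction coefficient of a slipping fault with log-log stability. More recently, Burman, Kn\"oller, Oksanen and Rupp \cite{BKOR} analyzed a reconstruction method for a regularized scalar static model with a finite-dimensional unknown.

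The proof in \cite{DLLO2} rests on three tools. The first is the quantitative unique continuation theorem for hyperbolic systems of \cite{DLLO1}, which is obtained from Tataru's estimate \cite{T} by Gevrey localization and an iteration of local estimates. The second is partial hypoellipticity in anisotropic Sobolev spaces, used to restrict the stress to the fault. The third is the continuity of a superposition operator on $H^1$, used to control the direction of slip. Here we prove the theorem, including the unique continuation it requires, without any of these tools.

\medskip
The setting is that of \cite{DLLO2}. The body is a bounded smooth domain $M\subset\R^3$. The fault $\overline{\Sigma}\subset M$ is a compact connected smooth embedded surface with interior $\Sigma$, nonempty smooth boundary and a smooth unit normal $\bn$. The displacement $\bu$ solves
\begin{equation}\label{eq-elastic}
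\rho\,\p_t^2\bu=\mu\Delta\bu+(\lambda+\mu)\nabla\dv\bu
\end{equation}
in $(M\setminus\overline\Sigma)\times(-T,T)$. The parameters $\rho,\lambda,\mu$ are known smooth functions on $M\setminus\overline\Sigma$, independent of time. As usual, it is understood that they and their derivatives are bounded and that $\rho,\mu,\lambda+2\mu$ have positive lower bounds. They may jump across $\Sigma$. We assume the a priori bound
\begin{equation}\label{u-norm}
\|\bu\|_{W^{1,\infty}(-T,T;H^1(M\setminus\overline\Sigma))}+\|\bu\|_{W^{2,\infty}(-T,T;L^2(M\setminus\overline\Sigma))}\le\Lambda_0 .
\end{equation}
The stress $\bsig(\bu)=\mu(\nabla\bu+\nabla\bu^T)+\lambda(\dv\bu)\boldsymbol{I}$ then satisfies
\begin{equation}\label{div-stress}
\dv\bsig(\bu)=\rho\,\p_t^2\bu+(\nabla\bu+\nabla\bu^T)\nabla\mu+(\dv\bu)\nabla\lambda\ \in L^\infty\big(-T,T;L^2(M\setminus\overline\Sigma)\big),
\end{equation}
so for almost every $t$ Green's formula defines the traction $\bsig(\bu)\bn$ on each side of $\Sigma$. Let $\bs=[\p_t\bu_\tau]^+_-$ be the slip rate, that is, the jump of the tangential velocity across $\Sigma$. The Tresca condition says that both tractions equal $F_n\bn+\bsig_\tau$, where the tangential part $\bsig_\tau$ satisfies, almost everywhere,
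\begin{equation}\label{Tresca}
\left\{\begin{aligned}
&|\bsig_\tau|\le g:=\F|F_n|,\\
&|\bsig_\tau|<g\ \Longrightarrow\ \bs=0,\\
&|\bsig_\tau|=g\ \Longrightarrow\ \bs\cdot\bsig_\tau=g|\bs| .
\end{aligned}\right.
\end{equation}
The normal stress $F_n$ and the friction coefficient $\F>0$ are functions on $\Sigma\times[-T,T]$. On this set we assume
\begin{equation}\label{apriori}
|F_n|\ge c_0>0,\qquad \|F_n\|_{C^{0,1}}\le C_0,\qquad \|\F\|_{C^{0,1}}\le C_0,\qquad |\bs|\ge c_1>0 .
\end{equation}

\begin{theorem}\label{main}
Let $U$ be a nonempty open set with $\overline U\subset M\setminus\overline\Sigma$. There is $T_0$, depending only on $M,\Sigma,U,\rho,\lambda,\mu$, such that the following holds for $T\ge T_0$. Let $(\bu_j,F_{n,j},\F_j)$, $j=1,2$, satisfy \eqref{eq-elastic}, \eqref{u-norm}, \eqref{Tresca} and \eqref{apriori}.
\begin{enumerate}[(1)]
\item If $\bu_1=\bu_2$ on $U\times(-T,T)$, then $\F_1=\F_2$ on $\Sigma\times[-\frac T2,\frac T2]$.
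\smallskip
\item If $\|\bu_1-\bu_2\|_{H^2(U\times(-T,T))}\le\varepsilon_0$ with $0<\varepsilon_0<\widehat{\varepsilon_0}$, then
\begin{equation}\label{log}
\sup_{|t|\le T/2}\|\F_1(\cdot,t)-\F_2(\cdot,t)\|_{L^2(\Sigma)}\le C|\log\varepsilon_0|^{-1/56}.
\end{equation}
In particular,
\begin{equation}\label{loglog}
\|\F_1-\F_2\|_{L^2(\Sigma\times[-\frac T2,\frac T2])}\le C\big(\log|\log\varepsilon_0|\big)^{-1/56}.
\end{equation}
\end{enumerate}
Here $\widehat{\varepsilon_0},C>0$ depend only on $c_0,C_0,c_1,\Lambda_0,T$ and $M,\Sigma,U,\rho,\lambda,\mu$.
\end{theorem}

Part (1) and \eqref{loglog} make up \cite[Theorem 1]{DLLO2}, which is likewise stated for sufficiently large $T$. We have not optimized the exponent. Our $T_0$ comes from a Carleman weight and is not a travel time; see Remark \ref{rem-time}.

\smallskip
As in \cite{DLLO2}, we continue the wave from $U$ towards the fault, deduce that the traction is weakly small, and combine this with an $H^{1/2}$ bound supplied by the friction law. Each step is carried out differently. In Section \ref{sec-uc}, a Gaussian transform in time makes the equation elliptic. This is Robbiano's method \cite{R91,R95}, which was applied to elasticity by Bellassoued, Imanuvilov and Yamamoto \cite{BIY}. Following the transform by one global Carleman estimate, in place of a chain of local ones, is an idea used by Baudouin, Ervedoza and Osses \cite{BEO} for the scalar wave equation. We choose a weight that is constant along the spatial boundary and absorbs the growth of the Gaussian. One application of the estimate then reaches any distance $\delta$ from the fault, with no boundary condition and in a time independent of $\delta$. In Section \ref{sec-friction}, Green's formula bounds averages of the traction by the displacement at distance about $\delta$, and the $H^{1/2}$ bound follows from a pointwise inequality.

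\section{Interior estimates}\label{sec-uc}

Let $N\subset\R^3$ be a bounded smooth domain, and let $B'\Subset B\Subset N$ be open balls. In this section $\rho,\lambda,\mu\in C^\infty(\overline N)$, and $\rho,\mu,\lambda+2\mu>0$ on $\overline N$. Besides interior elliptic regularity, we use two textbook facts.

\smallskip
\noindent\emph{The Fursikov--Imanuvilov function} (\cite[Lemma 1.1]{FI}, \cite[Lemma 2.68]{C}). There is $\psi\in C^\infty(\overline N)$ with
\[
0<\psi\le1\ \text{ in }N,\qquad \psi=0\ \text{ on }\p N,\qquad \nabla\psi\neq0\ \text{ on }\overline N\setminus B'.
\]
(One moves the critical points of a Morse function into $B'$ by a diffeomorphism.)

\smallskip
\noindent\emph{The elliptic Carleman estimate} (\cite[Sections 8.3 and 8.6]{H}; see also \cite{LL}). Let $Q$ be a bounded open set, $P_0$ a scalar second order elliptic operator with real coefficients smooth on $\overline Q$, and $\Psi\in C^\infty(\overline Q;\R)$ a function with no critical point in $\overline Q$. For every sufficiently large $\gamma$ there are $C,k_0$ such that, with $\varphi=e^{\gamma\Psi}$,
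\begin{equation}\label{Carleman}
k^{3/2}\|e^{k\varphi}f\|_{L^2}+k^{1/2}\|e^{k\varphi}\nabla f\|_{L^2}\le C\|e^{k\varphi}P_0f\|_{L^2},\qquad f\in H_0^2(Q),\ k\ge k_0 .
\end{equation}

\smallskip
Fix $\chi\in C^\infty(\R;[0,1])$ equal to $0$ near $(-\infty,1]$ and to $1$ near $[2,\infty)$. For small $\delta>0$ put
\[
N_\delta=\{x\in N:\psi(x)>\delta\},\qquad \chi_\delta=\chi(\psi/\delta)\in C_c^\infty(N_\delta).
\]
Then $\chi_\delta=1$ on $N_{2\delta}$ and $|\p^\alpha\chi_\delta|\le C_\alpha\delta^{-|\alpha|}$. Since $\nabla\psi\ne0$ on $\p N$, the volume of $N\setminus N_{2\delta}$ is $O(\delta)$.

Let $\bw$ solve \eqref{eq-elastic} in $N\times(-T,T)$, with
\begin{equation}\label{w-norm}
\|\bw\|_{W^{1,\infty}(-T,T;H^1(N))}+\|\bw\|_{W^{2,\infty}(-T,T;L^2(N))}\le2\Lambda_0,\qquad \|\bw\|_{H^2(B\times(-T,T))}\le\varepsilon_0 .
\end{equation}
Constants $C$ may depend on $\Lambda_0$, $T$, the geometry and the parameters, but not on $\bw,\varepsilon_0,\delta,k$ or $t$. We start with the usual reduction to a system with diagonal principal part \cite{EINT}.

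\begin{lemma}\label{lemma-system}
Let $a=\mu/\rho$ and $b=(\lambda+2\mu)/\rho$. The vector $\bv=(\bw,\dv\bw,\curl\bw)$ solves
\[
\p_t^2\bv=A\Delta\bv+R\bv,
\]
where $A$ is a diagonal matrix with diagonal entries $a$ or $b$, and $R$ is a first order operator in $x$ with coefficients in $C^\infty(\overline N)$. Moreover,
\begin{equation}\label{v-norm}
\|\bv\|_{H^1(N_\delta\times(-T,T))}\le C\delta^{-2},\qquad \|\bv\|_{H^1(B\times(-T,T))}\le C\varepsilon_0 .
\end{equation}
\end{lemma}

\begin{proof}
With $p=\dv\bw$ and $\bq=\curl\bw$, the equation, its divergence and its curl read
\begin{align*}
\p_t^2\bw&=a\Delta\bw+(b-a)\nabla p=b\nabla p-a\curl\bq,\\
\p_t^2p&=b\Delta p+\nabla b\cdot\nabla p-\nabla a\cdot\curl\bq,\\
\p_t^2\bq&=a\Delta\bq+\nabla b\times\nabla p-\nabla a\times\curl\bq .
\end{align*}
The operator $L=a\Delta+(b-a)\nabla\dv$ extends to an elliptic operator near $\overline N$, as $a,b>0$. For almost every $t$, the function $L(\chi_{\delta/2}\bw)=\chi_{\delta/2}\p_t^2\bw+[L,\chi_{\delta/2}]\bw$ has $L^2$ norm at most $C\delta^{-2}$. Elliptic regularity gives $\|\chi_{\delta/2}\bw(\cdot,t)\|_{H^2}\le C\delta^{-2}$. Together with \eqref{w-norm}, this yields \eqref{v-norm}.
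\end{proof}

\begin{proposition}\label{prop-uc}
There is $T_0$, depending only on $N,B,\rho,\lambda,\mu$, such that for $T\ge T_0$ and all sufficiently small $\delta>0$,
\[
\|\bw(\cdot,t)\|_{L^2(N_\delta\setminus B)}\le C\delta^2+e^{C\delta^{-4}}\varepsilon_0,\qquad |t|\le T/2 .
\]
\end{proposition}

\begin{proof}
After a translation in time, it suffices to estimate $\bw(\cdot,0)$ using only the interval $I=(-T/2,T/2)$. Put $k=\delta^{-4}$.

\smallskip
\emph{The weight.} For $(x,y)\in Q=(N\setminus\overline{B'})\times(-1,1)$, let
\[
P=\p_y^2+A\Delta+R,\qquad \varphi(x,y)=h\big(\psi(x)-2y^2\big),\qquad h(r)=e^{\gamma(r+2)} .
\]
Fix $\gamma\ge1$ so that \eqref{Carleman} holds with this $\varphi$ for both $\p_y^2+a\Delta$ and $\p_y^2+b\Delta$. We sum over components and absorb the first order term $R$, which is possible for large $k$. Thus, for vector-valued $f\in H_0^2(Q)$,
\begin{equation}\label{Carleman-P}
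\big\|(e^{k\varphi}f)|_{y=0}\big\|_{L^2}\le\|\p_y(e^{k\varphi}f)\|_{L^2(Q)}\le Ck^{-1/2}\|e^{k\varphi}Pf\|_{L^2(Q)} .
\end{equation}
Since $h'\ge1$ on $[-2,\infty)$, we have
\begin{equation}\label{absorb}
\varphi+y^2\le h(\psi-y^2)\le h(1)\quad\text{in }Q .
\end{equation}
We set $T_0=4\sqrt{h(1)}$.

\smallskip
\emph{The transform.} Take $\theta\in C_c^\infty(I)$ equal to $1$ on $[-T/4,T/4]$, and define
\[
V=G(\theta\bv),\qquad Gf(x,y)=\sqrt{k/\pi}\int_\R e^{-k(t-iy)^2}f(x,t)\,dt .
\]
At $y=0$ the kernel is a probability density with mean $0$ and variance $1/(2k)$. By \eqref{w-norm}, $\theta\bv$ is Lipschitz in $t$ with values in $L^2(N)$, so
\begin{equation}\label{approx}
\|V(\cdot,0)-\bv(\cdot,0)\|_{L^2(N)}\le Ck^{-1/2}=C\delta^2 .
\end{equation}
Integration by parts gives $\p_yG=iG\p_t$. Hence $PV=-G(2\theta'\p_t\bv+\theta''\bv)$, which involves only times $|t|\ge T/4$. The kernel has modulus $\sqrt{k/\pi}\,e^{k(y^2-t^2)}$, and $T^2/16\ge h(1)$. Therefore
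\begin{align}
\|PV(\cdot,y)\|_{L^2(N)}&\le Ck^{1/2}e^{ky^2}e^{-kh(1)},\label{PV}\\
\|(V,\nabla_{x,y}V)(\cdot,y)\|_{L^2(\Omega)}&\le Ck^{1/2}e^{ky^2}\|\bv\|_{H^1(\Omega\times I)},\qquad \Omega=N_\delta\text{ or }B.\label{V}
\end{align}
In particular $(\p_y^2+A\Delta)V\in L^2_{\rm loc}(Q)$, and so $V\in H^2_{\rm loc}(Q)$.

\smallskip
\emph{The cutoff.} Fix a function $\zeta$ that vanishes near $\overline{B'}$ and satisfies $1-\zeta\in C_c^\infty(B)$. Let
\[
\kappa(x,y)=\zeta(x)\,\chi\Big(\frac{\psi(x)-y^2}{\delta}\Big).
\]
Since $\psi\le1$, we have $\kappa\in C_c^\infty(Q)$. The commutator $[P,\kappa]$ is a first order operator with coefficients $O(\delta^{-2})$, which vanish unless $\delta<\psi-y^2<2\delta$ or $x\in B$. In the first case $x\in N_\delta$, and $\varphi+y^2\le h(2\delta)$ by \eqref{absorb}. In the second case, and for the term $\kappa PV$, we use $\varphi+y^2\le h(1)$. From \eqref{PV}, \eqref{V} and \eqref{v-norm} we obtain
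\[
k^{-1/2}\big\|e^{k\varphi}\big(\kappa PV+[P,\kappa]V\big)\big\|_{L^2(Q)}\le C\big(1+\delta^{-4}e^{kh(2\delta)}+\delta^{-2}e^{kh(1)}\varepsilon_0\big).
\]
For $x\in N_{3\delta}\setminus B$ we have $\kappa(x,0)=1$ and $\varphi(x,0)\ge h(3\delta)\ge h(2\delta)+\delta$. So \eqref{Carleman-P} with $f=\kappa V$ gives
\[
\|V(\cdot,0)\|_{L^2(N_{3\delta}\setminus B)}\le C\delta^{-4}\big(e^{-k\delta}+e^{kh(1)}\varepsilon_0\big)\le C\delta^2+e^{C\delta^{-4}}\varepsilon_0 .
\]
Adding \eqref{approx} and replacing $\delta$ by $\delta/3$ completes the proof.
\end{proof}

\section{Recovery of the friction coefficient}\label{sec-friction}

We choose $N$ as in \cite{DLLO2}. Extend $\overline\Sigma$ slightly past its edge, thicken it a little in the direction $\bn$, and round the corners. This gives a compact smooth body $D\subset M\setminus\overline U$ with $\overline\Sigma\subset\p D$. Its two faces are joined along the edge, so $\p D$ is connected. Every point of $N:=M\setminus D$ can be joined within $N$ to an outer collar of $\p D$, so $N$ is connected too. The outer normal of $N$ on $\Sigma$ is $\bn$. We fix a ball $B\Subset U$ and keep the notation of Section \ref{sec-uc}.

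On $H^{1/2}(\Sigma)$ we use the seminorm
\[
[\bff]^2=\int_\Sigma\int_\Sigma\frac{|\bff(x)-\bff(z)|^2}{|x-z|^3}\,dA(z)\,dA(x).
\]
The next lemma passes from the interior to the fault. It does not involve time.

\begin{lemma}\label{lemma-traction}
Let $\bw\in H^1(N;\R^3)$ with $\dv\bsig(\bw)\in L^2(N)$. Suppose that the traction $\bsig(\bw)\bn$ is given on $\Sigma$ by a function $\bff\in L^2(\Sigma)$, and that
\[
\|\bw\|_{H^1(N)}+\|\dv\bsig(\bw)\|_{L^2(N)}+[\bff]\le K .
\]
Then for all sufficiently small $\delta>0$,
\[
\|\bff\|_{L^2(\Sigma)}\le C\delta^{1/14}E,\qquad\text{where } E=K+\delta^{-2}\|\bw\|_{L^2(N_\delta\setminus B)} .
\]
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(\R^3)$ be a scalar function whose support meets $\p N$ only in $\Sigma$. Green's formula with the test function $(1-\chi_\delta)\phi$ reads
\[
\int_\Sigma\phi\bff\,dA=\int_N(1-\chi_\delta)\dv\big(\phi\,\bsig(\bw)\big)\,dx-\int_N\phi\,\bsig(\bw)\nabla\chi_\delta\,dx .
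\]
Both integrands on the right vanish outside $N\setminus N_{2\delta}$, a set of volume $O(\delta)$. By the Cauchy--Schwarz inequality, the first integral is bounded by $C\delta^{1/2}K\|\phi\|_{C^1}$. In the second, $\nabla\chi_\delta$ has compact support in $N_\delta\setminus\overline B$ for small $\delta$. Moving the derivative off $\bw$ therefore produces no boundary term, and gives the bound $C\delta^{1/2}\delta^{-2}\|\bw\|_{L^2(N_\delta\setminus B)}\|\phi\|_{C^1}$. Thus
\begin{equation}\label{weak}
\Big|\int_\Sigma\phi\bff\,dA\Big|\le C\delta^{1/2}E\,\|\phi\|_{C^1}.
\end{equation}

Let $x\in\Sigma$ and let $r>0$ be small. As $\p\Sigma$ is smooth, the ball $\{|z-x|<r\}$ contains a ball of radius $cr$ that is centered on $\Sigma$ and meets $\p N$ only in $\Sigma$, with $c>0$ independent of $x$ and $r$. Take for $\phi$ a bump function in this smaller ball, with
\[
\int_\Sigma\phi\,dA=1,\qquad 0\le\phi\le Cr^{-2},\qquad \|\phi\|_{C^1}\le Cr^{-3}.
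\]
Then $\int_\Sigma|x-z|^3\phi(z)^2\,dA(z)\le Cr$. By \eqref{weak} and the Cauchy--Schwarz inequality,
\begin{align*}
|\bff(x)|&\le\Big|\int_\Sigma\phi\bff\,dA\Big|+\int_\Sigma\phi(z)|\bff(x)-\bff(z)|\,dA(z)\\
&\le Cr^{-3}\delta^{1/2}E+Cr^{1/2}\Big(\int_\Sigma\frac{|\bff(x)-\bff(z)|^2}{|x-z|^3}\,dA(z)\Big)^{1/2}.
\end{align*}
Taking the $L^2$ norm in $x$ gives $\|\bff\|_{L^2(\Sigma)}\le C(r^{-3}\delta^{1/2}+r^{1/2})E$. Now choose $r=\delta^{1/7}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The difference $\bw=\bu_1-\bu_2$ satisfies \eqref{w-norm}. Take $T_0$ from Proposition \ref{prop-uc}. We work at a fixed time $t\in[-T/2,T/2]$ outside a null set, and omit $t$ from the notation.

Since $\bs_j\ne0$, condition \eqref{Tresca} forces the tangential traction to have length $g_j=\F_j|F_{n,j}|$ and the direction of $\bs_j$. So the traction of $\bu_j$ is
\[
\bff_j=F_{n,j}\,\bn+g_j\frac{\bs_j}{|\bs_j|}.
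\]
By \eqref{apriori}, the functions $F_{n,j}\bn$ and $g_j$ are bounded in $C^{0,1}(\Sigma)$. The map $\xi\mapsto\xi/|\xi|$ is Lipschitz on $\{|\xi|\ge c_1\}$, with constant at most $2/c_1$. Hence, for almost all $x,z\in\Sigma$,
\[
|\bff_j(x)-\bff_j(z)|\le C|x-z|+C|\bs_j(x)-\bs_j(z)| .
\]
As $|x-z|^{-1}$ is integrable on $\Sigma\times\Sigma$, it follows that $[\bff_j]\le C+C[\bs_j]$. The trace theorem $H^1\to H^{1/2}$, applied to $\p_t\bu_j$ in $N$ and in the interior of $D$, gives $[\bs_j]\le C\Lambda_0$.

In view of \eqref{u-norm} and \eqref{div-stress}, Lemma \ref{lemma-traction} now applies to $\bw$ and $\bff=\bff_1-\bff_2$ with $K\le C$. Together with Proposition \ref{prop-uc}, it gives a constant $C_1$ such that
\[
\|\bff_1-\bff_2\|_{L^2(\Sigma)}\le C\delta^{1/14}+e^{C_1\delta^{-4}}\varepsilon_0
\]
for all small $\delta$. If $\varepsilon_0$ is small, we may choose $\delta$ by $C_1\delta^{-4}=\frac12|\log\varepsilon_0|$. The right-hand side is then at most $C|\log\varepsilon_0|^{-1/56}$. Finally, the identity
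\[
|F_{n,1}|(\F_1-\F_2)=(g_1-g_2)+\F_2\big(|F_{n,2}|-|F_{n,1}|\big)
\]
shows that $c_0|\F_1-\F_2|\le(1+C_0)|\bff_1-\bff_2|$, because $g_j$ and $|F_{n,j}|$ are the lengths of the tangential and normal parts of $\bff_j$.

This proves the bound in \eqref{log} for almost every $t$, and hence for every $t$ by the continuity of $\F_j$. Integration in $t$ gives \eqref{loglog}. Letting $\varepsilon_0\to0$ gives part (1).
\end{proof}

\begin{remark}\label{rem-time}
The size of $T$ enters only through Proposition \ref{prop-uc}. If one wants a threshold in terms of travel time, one can quote \cite{DLLO1} in place of that proposition, as is done in \cite{DLLO2}. Suppose $T>2(\operatorname{diam}N+1)/v_{\min}$, where the diameter is intrinsic and $v_{\min}$ is the smallest wave speed. By Lemma \ref{lemma-system}, \cite[Theorem 1.1]{DLLO1} applies to $\bv$ on $N_{\delta/2}$ and gives
\[
\|\bw\|_{L^2((N_\delta\setminus B)\times[-\frac T2,\frac T2])}\le C\exp(\delta^{-m})\,|\log\varepsilon_0|^{-1/2}
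\]
with an absolute constant $m$. Take the $L^2$ norm in time in Lemma \ref{lemma-traction}, and choose $\delta^{-m}=\frac14\log|\log\varepsilon_0|$. The argument above then yields \eqref{loglog} for these $T$, with $1/(14m)$ in place of $1/56$.
\end{remark}

\end{document}
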